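\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diff}{\mathrm d}

\title[Products of dependent random matrices]{Products of dependent random matrices: contraction and the Central Limit Theorem}
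\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Central Limit Theorem for the norm of a product of dependent invertible matrices with a simple top Lyapunov exponent. No Markov, Gibbs, positivity or irreducibility assumption is made. The hypothesis is the Doukhan--Massart--Rio condition, applied to the strong mixing coefficient plus a coefficient measuring the information shared by past and future. For independent matrices it is the second moment condition. For finitely many matrices it holds as soon as the $\beta$-mixing coefficients are summable. We also show that, in contrast with sums of real variables, summable mixing coefficients alone do not imply the Central Limit Theorem for bounded matrices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $G=\GL_d(\C)$ and let $(g_n)_{n\in\Z}$ be a stationary sequence of random elements of $G$. Write
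$$A_{m,n}:=g_{n-1}\cdots g_m \quad\text{and}\quad A_n:=A_{0,n}.$$
When the $g_n$ are independent, the fluctuations of $\log\|A_n\|$ are well understood, see \cite{BL,BQ}. For sums of real variables, it has been known since \cite{Ib} that independence can be replaced by a mixing condition. Our aim is to prove the corresponding theorem for matrices.

The starting point is the work of Dinh, Kaufmann and Wu \cite{DKW} on independent matrices in $\SL_2(\C)$. They first estimate how fast the walk forgets its initial point, and then apply a martingale criterion. We keep these two steps. A general stationary sequence has no useful transfer operator, so the first step needs a different method.

\medskip

We work on $G^\Z$, with law $\PP$ and shift $T$. Set $\cP_m:=\sigma(g_j:j<m)$ and $\cF_m:=\sigma(g_j:j\ge m)$. For $n\geq 1$, the \textbf{strong mixing coefficient} is
$$\alpha(n):=\sup\big\{|\PP(E\cap F)-\PP(E)\PP(F)| : E\in\cP_1,\ F\in\cF_n\big\}.$$
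The coefficient $\beta(n)\geq \alpha(n)$ is the total variation distance between the joint law of $(g_j)_{j\le0}$ and $(g_j)_{j\ge n}$ and the product of its two marginals.

Let $\PP^\otimes$ be the law under which the past $(g_j)_{j<0}$ and the future $(g_j)_{j\ge0}$ keep their distributions but are independent. The \textbf{information coefficient} is
$$\delta(t):=\sup_E\big(\PP(E)-e^t\,\PP^\otimes(E)\big),\qquad t\ge0.$$
It tends to zero exactly when $\PP\ll\PP^\otimes$. It is integrable exactly when the mutual information $\E\log(\diff\PP/\diff\PP^\otimes)$ between past and future is finite. Put
$$\theta(0):=1,\qquad \theta(n):=\min\big(1,\alpha(n)+\delta(n)\big)\quad\text{for } n\geq 1.$$

The size of the matrices is measured by $X_n:=1+\log\max(\|g_n\|,\|g_n^{-1}\|)$. Suppose that $\E X_0<\infty$ and $\theta(n)\to0$. The sequence is then ergodic and has Lyapunov exponents $\lambda_1\ge\lambda_2\ge\cdots$, where $\lambda_2:=-\infty$ if $d=1$. If $\lambda_1>\lambda_2$, the Oseledets theorem provides a unit vector $v_n$, which spans the fastest direction at time $n$, and a unit linear form $f_n$, whose kernel is the slow hyperplane. We call the sequence \textbf{irreducible} if $\lambda_1>\lambda_2$ and
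$$\PP\big(h(v_0)=0\big)=\PP\big(f_0(x)=0\big)=0$$
for every non-zero linear form $h$ and every non-zero vector $x$.

Our first result says that the images of a point forget that point at the rate $\theta$. Here $\dist(x,y):=\|x\wedge y\|/(\|x\|\|y\|)$ is the usual distance between the lines $\C x$ and $\C y$.

\begin{theorem}\label{t:contraction}
Let $(g_n)$ be irreducible, with $\E X_0<\infty$ and $\sum\theta(n)<\infty$. There is $c>0$ such that, for every $r\ge1$, there is $C>0$ with
$$\PP\big(\dist(A_nx,v_n)>e^{-cn}\big)\le C\big(\theta(\lfloor n/C\rfloor)+n^{-r}\big)$$
for all $x\neq0$ and $n\ge1$. In particular, against Lipschitz test functions, the law of the line $\C A_nx$ converges at this rate to the law of $\C v_0$, uniformly in $x$.
\end{theorem}

For independent matrices, an exponential bound is due to Le Page \cite{LP} under an exponential moment and to P\'eneau \cite{Pe} without moments. See also \cite[Thm.~1.2]{DKW}. Our proof uses a variant of the pivotal times of Gou\"ezel \cite{Go} and P\'eneau. The new ingredient is a concentration inequality for dependent sequences whose exceptional event is the same for all predictable targets (Proposition \ref{p:hits}).

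\medskip

We come to the main theorem. Let $Q(u):=\inf\{s:\PP(X_0>s)\le u\}$ be the quantile function of $X_0$, and consider the condition
\begin{equation}\label{e:C}
\sum_{n\ge0}\int_0^{\theta(n)}Q(u)^2\,\diff u<\infty .
\end{equation}
Since $Q\ge1$, it implies $\E X_0^2<\infty$ and $\sum\theta(n)<\infty$.

\begin{theorem}[Central Limit Theorem]\label{t:CLT}
Let $(g_n)$ be a stationary sequence in $\GL_d(\C)$ satisfying \eqref{e:C} and $\lambda_1>\lambda_2$. Then there is $\sigma\ge0$ such that
$$\frac{\log\|A_n\|-n\lambda_1}{\sqrt n}\longrightarrow\mathcal N(0;\sigma^2)\quad\text{in law}.$$
If the sequence is irreducible, the same holds for $\log\|A_nx\|$ for every $x\ne0$, Donsker's invariance principle holds, and $\sigma>0$ when $d\ge2$.
\end{theorem}

With $\alpha$ in place of $\theta$, \eqref{e:C} is the condition of Doukhan, Massart and Rio \cite{DMR}, who showed that it is essentially optimal for real variables. It holds in each of the following cases.
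\begin{itemize}
\item The $g_n$ are independent and $\E X_0^2<\infty$. This is the moment condition in the theorem of Benoist and Quint \cite{BQ} and in \cite[Thm.~1.3]{DKW}.
\item $\E X_0^p<\infty$ for some $p>2$, and $\theta(n)=O(n^{-b})$ for some $b>p/(p-2)$.
\item $X_0$ is bounded, $\sum\alpha(n)<\infty$, and past and future have finite mutual information.
\end{itemize}
The last case includes bounded functions of any stationary Markov chain with summable mixing coefficients whose two consecutive states have finite mutual information. The assumption $\lambda_1>\lambda_2$ cannot be removed, even for independent matrices \cite[Ex.~4.15]{BQ}.

To our knowledge, earlier Central Limit Theorems for dependent matrices require additional structure. Furstenberg and Kesten \cite{FK} and Hennion \cite{He} treat mixing sequences of matrices with non-negative entries, where the invariant cone supplies the contraction. Bougerol \cite{Bo} and Furman and Kozma \cite{FuKo} treat Markov-driven products. Park and Piraino \cite{PP} and Duarte, Klein and Poletti \cite{DKP} treat typical fiber-bunched cocycles over Gibbs measures. For independent matrices with an exponential moment, irreducibility was recently removed by Barrientos and Malicet \cite{BM}.

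We single out two consequences. The first is a matrix version of Ibragimov's theorem \cite{Ib} for absolutely regular sequences.

\begin{corollary}\label{c:finite}
Suppose that $g_0$ takes finitely many values, $\sum\beta(n)<\infty$ and $\lambda_1>\lambda_2$. Then $\log\|A_n\|$ satisfies the Central Limit Theorem.
\end{corollary}

The second returns to the setting of \cite{DKW}, where no assumption on the exponents is needed. A law on $\SL_2(\C)$ is \textbf{non-elementary} if its support preserves no finite subset of $\mathbb P^1$ and generates an unbounded semigroup.

\begin{corollary}\label{c:SL2}
Suppose that $g_0\in\SL_2(\C)$ has a non-elementary law, that $\PP$ and $\PP^\otimes$ are equivalent, and that \eqref{e:C} holds. Then $\lambda_1>0$, and all conclusions of Theorem \ref{t:CLT} hold with $\sigma>0$.
\end{corollary}

For bounded real variables, $\sum\alpha(n)<\infty$ suffices for the Central Limit Theorem. Our last result shows that this is false for matrices, so $\delta$ cannot be omitted from \eqref{e:C}. We do not claim that our condition on $\delta$ is the weakest possible.

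\begin{theorem}\label{t:example}
There is a bounded stationary sequence in $\SL_2(\R)$, with $\beta(n)=O(n^{-3/2})$ and $\lambda_1>0$, such that $(\log\|A_n\|-c_n)/\sqrt n$ is not tight for any choice of constants $c_n$.
\end{theorem}

\section{Oseledets directions and reduction to the irreducible case}

In this section we assume $\E X_0<\infty$, $\theta(n)\to0$ and $\lambda_1>\lambda_2$. We show that every such sequence has an irreducible subquotient carrying the growth of the norm.

For $B\in G$, let $s_1\ge s_2$ be the two largest singular values, with $s_2=0$ if $d=1$, and set $\kappa(B):=s_2/s_1$. Choose measurably a unit vector $u(B)$ and a unit linear form $f(B)$ with $\|B-s_1\,u(B)\otimes f(B)\|=s_2$.

We use the Oseledets theorem in the following form, see \cite{Ru}. Almost surely $\kappa(A_n)\to0$ and, up to scalars of modulus one,
\begin{equation}\label{e:osel}
u(A_{-n,0})\to v_0,\qquad f(A_n)\to f_0 .
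\end{equation}
Thus $v_n:=v_0\circ T^n$ is $\cP_n$-measurable and $f_n:=f_0\circ T^n$ is $\cF_n$-measurable. We have
$$g_nv_n\in\C v_{n+1},\qquad f_{n+1}g_n\in\C f_n,\qquad f_n(v_n)\ne0 .$$
Vectors in $\ker f_0$ grow with exponent at most $\lambda_2$, and $\C v_n$ is the only invariant line field with exponent $\lambda_1$. It follows from \eqref{e:osel} that, almost surely,
\begin{equation}\label{e:norm}
\|A_nx\|/\|A_n\|\longrightarrow|f_0(x)|\quad\text{for all }x\in\C^d .
\end{equation}

The \textbf{reversed sequence} $({}^tg_{-1-n})_{n\in\Z}$ has the same exponents, the same function $Q$ and the same coefficients $\alpha$ and $\delta$. Reversal exchanges $v_0$ with $f_0$ and past with future.

The coefficient $\delta$ will be used through the next lemma.

\begin{lemma}\label{l:density}
Let $U$ be $\cP_m$-measurable and $V$ be $\cF_m$-measurable. The law of $(U,V)$ has a density $\rho$ with respect to the product of its marginals, and
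$$\PP\big(\rho(U,V)>2e^t\big)\le2\delta(t).$$
\end{lemma}

\begin{proof}
Let $p$ be the joint law and $q$ the product law. By stationarity, $p(E)\le\delta(t)+e^tq(E)$ for all $E$ and $t$. Hence $p\ll q$. For $E=\{\rho>2e^t\}$ we have $e^tq(E)\le p(E)/2$, which gives the bound.
\end{proof}

\begin{proposition}\label{p:reduction}
There are $1\le e\le d$ and an irreducible stationary sequence $\bar g_n=\bar g_0\circ T^n$ in $\GL_e(\C)$, with top exponent $\lambda_1$, such that $\bar X_0\le X_0$, $\bar\theta\le\theta$, and the sequence $\log\|A_n\|-\log\|\bar A_n\|$ is tight.
\end{proposition}

Here bars denote the objects attached to $(\bar g_n)$. For independent matrices, a similar subquotient appears in \cite{BM}. In our setting the subspaces involved are random, and the point is that they can be read from the past as well as from the future.

\begin{proof}
Apply Lemma \ref{l:hull} of the Appendix to the law of $v_0$. We get a $\cP_n$-measurable subspace $W_n=W_0\circ T^n$ containing $v_n$, with values in a countable family $\mathcal W$, such that for each fixed subspace $U$
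\begin{equation}\label{e:hull}
v_0\in U\ \Longrightarrow\ W_0\subset U\qquad\text{almost surely}.
\end{equation}

\noindent\textbf{Claim 1.} $g_0W_0=W_1$ almost surely.

Under $\PP^\otimes$, the variables $v_0$ and $g_0$ are independent. So \eqref{e:hull} holds $\PP^\otimes$-almost surely for all the subspaces $U=g_0^{-1}W$ with $W\in\mathcal W$. Since $\PP\ll\PP^\otimes$, it holds $\PP$-almost surely as well. Taking $W=W_1$ gives $g_0W_0\subset W_1$. The two dimensions have the same law, so equality holds.

\medskip
\noindent\textbf{Claim 2.} $W_0$ is almost surely equal to an $\cF_0$-measurable variable.

Let $p_n$ be the conditional probability $\PP(W_0=W\,|\,\cF_{-n})$ evaluated at $W=W_0$. As $\mathcal W$ is countable, martingale convergence gives $p_n\to1$. By Claim 1 we have $W_0=A_{-n,0}W_{-n}$, where $A_{-n,0}$ is invertible and $\cF_{-n}$-measurable. Hence $p_n=p_0\circ T^{-n}$. Therefore $p_0=1$, which proves the claim.

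\medskip

The reversed sequence gives an invariant family of subspaces $W_n'\ni f_n$ of the dual space, with the same properties. The pair $S_n:=(W_n,W_n')$ takes countably many values and is both $\cP_n$- and $\cF_n$-measurable. Consider the quotient Hermitian space
$$E_n:=W_n\big/\big(W_n\cap(W_n')^\perp\big)$$
and the projection $\pi_n:W_n\to E_n$. The dimension $e$ of $E_n$ is constant by ergodicity. The form $f_n$ descends to $E_n$, so $\pi_nv_n\ne0$.

For each value of $S_n$, fix an isometry between $E_n$ and $\C^e$. Let $\bar g_n$ be the map $E_n\to E_{n+1}$ induced by $g_n$. Then $\bar X_n\le X_n$. Since $\bar g_n$ is a function of $(S_n,g_n)$, it is both $\cP_{n+1}$- and $\cF_n$-measurable. Hence $\bar\theta\le\theta$.

We have
\begin{equation}\label{e:bar}
\log\|\bar A_n\pi_0v_0\|=\log\|A_nv_0\|+\log\|\pi_nv_n\|,
\end{equation}
and the last term is a finite stationary sequence. So $\pi_nv_n$ spans an invariant line field with exponent $\lambda_1$. On the kernel of $f_0$ in $E_0$, the exponents are at most $\lambda_2$. Thus $\lambda_1$ is the top exponent of $(\bar g_n)$, it is simple, and $\bar v_n,\bar f_n$ are induced by $v_n,f_n$. The tightness follows from \eqref{e:bar} and from \eqref{e:norm} applied to both sequences.

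Finally, fix a value $(W,W')$ of $S_0$. A hyperplane of $\C^e$ lifts to a proper subspace of $W$. By \eqref{e:hull}, it almost surely does not contain $v_0$ on the event $S_0=(W,W')$. A non-zero vector of $\C^e$ lifts to a vector outside $(W')^\perp$, whose annihilator is a proper subspace of $W'$. For the same reason this subspace almost surely does not contain $f_0$ on that event. So $(\bar g_n)$ is irreducible.
\end{proof}

\begin{remark}\label{r:equiv}
If $\PP$ and $\PP^\otimes$ are equivalent, a function of the past which is almost surely equal to a function of the future is constant. Then $W_0$ and $W_0'$ are constant, and invariant under the support of $g_0$. If this support preserves no non-trivial proper subspace, \eqref{e:hull} and its dual show that $(g_n)$ itself is irreducible.
\end{remark}

\section{Contraction and equidistribution of points}

We now prove Theorem \ref{t:contraction}, assuming its hypotheses throughout. The following stronger statement is the one needed in Section \ref{s:CLT}.

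\begin{proposition}\label{p:contraction}
There is an integer $\ell\ge1$ with the following property. For each $r\ge1$ there are $C>0$ and events $Z_k\in\sigma(g_0,\dots,g_{k\ell-1})$, $k\geq 1$, with
$$\PP(Z_k)\le C\big(\theta(\lfloor k/C\rfloor)+k^{-r}\big),$$
such that for all non-zero vectors $x,y$ and all $M\in G$
$$\PP\Big(\big\{\dist(MA_{k\ell}x,MA_{k\ell}y)>e^{-k/2}\big\}\setminus Z_k\Big)\le2e^{-k}.$$
\end{proposition}

It is essential that $Z_k$ does not depend on $x$, $y$ and $M$. We begin with the probabilistic part of the proof, which does not involve matrices.

\subsection{Predictable targets}

Let $(Y_t)_{t\in\Z}$ be a stationary sequence in a standard Borel space $\mathcal Y$. Assume that its coefficients $\alpha(n)$ and $\delta(n)$ are at most $\theta(n)$.

\begin{definition}
A \textbf{strategy} of length $k$ and level $\varepsilon_0$ is a family of Borel sets $B_t\subset\mathcal Y^t$, $1\le t\le k$, such that
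$$\PP\big((y_1,\dots,y_{t-1},Y_1)\in B_t\big)\le\varepsilon_0\quad\text{for all }y_1,\dots,y_{t-1}.$$
Its number of \textbf{hits} is $N:=\#\{t\le k:(Y_1,\dots,Y_t)\in B_t\}$.
\end{definition}

\begin{proposition}\label{p:hits}
There is $\varepsilon_0>0$, depending only on $\theta$, with the following property. For each $r\ge1$ there are $C>0$ and events $Z_k\in\sigma(Y_1,\dots,Y_k)$ with
$$\PP(Z_k)\le C\big(\theta(\lfloor k/C\rfloor)+k^{-r}\big),$$
such that $\PP(\{N\ge k/4\}\setminus Z_k)\le e^{-2k}$ for every strategy of length $k$ and level $\varepsilon_0$.
\end{proposition}

Set $\eta:=1/64$. Choose an integer $t_0\ge1$ with $\theta(t_0)\le\eta^2/8$, and put
$$a:=(t_0+3)/\eta,\qquad\varepsilon_0:=e^{-a}.$$
Say that $H(k,\varepsilon,z)$ holds if there is $Z\in\sigma(Y_1,\dots,Y_k)$ with $\PP(Z)\le z$ such that
$$\E\big(e^{aN}\one_{Z^c}\big)\le e^{a\varepsilon k}$$
for every strategy of length $k$ and level $\varepsilon_0$. By the choice of $\varepsilon_0$, $H(1,1/a,0)$ holds. Counting every additional step as a hit, we also see that
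\begin{equation}\label{e:extend}
H(k,\varepsilon,z)\ \Longrightarrow\ H(n,\varepsilon+\eta,z)\qquad\text{for }k\le n\le(1+\eta)k .
\end{equation}

\begin{lemma}\label{l:amplify}
Assume $H(k,\varepsilon,z)$ and let $K,t\ge1$ be integers. Then $H(Kk,\varepsilon',z')$ holds with
$$\varepsilon'=\varepsilon+\eta+\frac{t+2}{ak}$$
and with any of the following values of $z'$:
\begin{enumerate}
\item $z'=(z+2\theta(t))/\eta$;
\item $z'=4\theta(t)/\eta+16\eta^{-2}\big(K^{-1}+\theta(k)\big)$, if $z\le\eta/4$;
\item $z'=2K\theta(t)+K^q\big(z^q+q\theta(k)\big)$, if $q\geq1$ is an integer with $2q\le\eta K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $\{1,\dots,Kk\}$ into $K$ intervals of length $k$. Let $Z^{(j)}$ be the translate of $Z$ to the $j$-th interval. Let $\rho_j$ be the density of Lemma \ref{l:density} for the pair formed by the first $j-1$ intervals and the $j$-th one. Put $I_j:=\{\rho_j>2e^t\}$, so that $\PP(I_j)\le2\theta(t)$. Call $j$ \emph{exceptional} if $Z^{(j)}\cup I_j$ occurs. Let $Z'$ be the event that at least $\eta K$ indices are exceptional. It does not depend on any strategy.

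Fix a strategy of length $Kk$, and let $N_j$ be its number of hits in the $j$-th interval. Put $U_j:=1$ if $j$ is exceptional and $U_j:=e^{aN_j}$ otherwise. Once the first $j-1$ intervals are frozen, $N_j$ counts the hits of a strategy of length $k$. Moreover, the conditional law of the $j$-th interval has density $\rho_j$ with respect to its unconditional law. Hence
$$\E\big(U_j\,\big|\,Y_1,\dots,Y_{(j-1)k}\big)\le1+2e^te^{a\varepsilon k}\le e^{t+2+a\varepsilon k}.$$
Outside $Z'$ we have $e^{aN}\le e^{a\eta Kk}U_1\cdots U_K$. This gives the stated value of $\varepsilon'$.

It remains to bound $\PP(Z')$. Bound (1) is Markov's inequality.

For (2), at least $\eta K/2$ of the $I_j$ occur, or at least $\eta K/2$ of the $Z^{(j)}$ occur. The first case has probability at most $4\theta(t)/\eta$. The sum $\sum\one_{Z^{(j)}}$ has mean at most $\eta K/4$. Its variance is at most $K+K^2\theta(k)$, because non-adjacent intervals are more than $k$ apart. Chebyshev's inequality gives (2).

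For (3), either some $I_j$ occurs, or $Z^{(j)}$ occurs for $q$ pairwise non-adjacent indices. For a given choice of these indices, the latter event has probability at most $z^q+q\theta(k)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:hits}]
We apply the lemma three times.

First, start from $H(1,1/a,0)$ and use (1) with $t=t_0$. This gives $H(k,2\eta,\eta/4)$ for every $k\ge1$.

Next, use (2) with $k=K=t=\lfloor\sqrt n\rfloor$. Here $(t+2)/(ak)\le3/a\le\eta$. Also $\theta(k)=O(1/k)$, because $\theta$ is non-increasing and summable. With \eqref{e:extend} we get $H(n,5\eta,Cn^{-1/2})$ for large $n$.

Finally, use (3) with $q=2\lceil r\rceil$, $K=2q/\eta$ and $k=t=\lfloor n/K\rfloor$. With \eqref{e:extend} we get
$$H\big(n,\,8\eta,\,C(\theta(\lfloor n/K\rfloor)+n^{-r})\big)$$
for large $n$. Since $8\eta=1/8$, Markov's inequality bounds $\PP(\{N\ge n/4\}\setminus Z)$ by $e^{-an/8}\le e^{-2n}$. For the finitely many remaining $n$, take the whole space as the exceptional event and increase $C$.
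\end{proof}

\subsection{Contracting times}

\begin{lemma}\label{l:align}
Let $0<c<1$, let $B,M\in G$ and let $x,y$ be non-zero vectors. Assume that
\begin{equation}\label{e:forward}
\kappa(B)\le c^4/12,\qquad|f(B)x|\ge c\|x\|,\qquad|f(B)y|\ge c\|y\|
\end{equation}
and that $\|Mu(B)\|\ge c\|M\|$. Then $\dist(MBx,MBy)\le\frac13\dist(x,y)$.
\end{lemma}

\begin{proof}
We have
$$\|MBx\|\ge\big(c^2-\kappa(B)\big)\|M\|\|B\|\|x\|\ge\tfrac12c^2\|M\|\|B\|\|x\|,$$
and likewise for $y$. On the other hand, $\|MBx\wedge MBy\|\le\kappa(B)\|M\|^2\|B\|^2\|x\wedge y\|$. The ratio of the two distances is therefore at most $4\kappa(B)c^{-4}\le1/3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:contraction}]
Let $\varepsilon_0$ be given by Proposition \ref{p:hits}. By irreducibility and compactness, $\PP(|f_0(x)|\le2c)$ and $\PP(|h(v_0)|\le2c)$ tend to zero with $c$, uniformly over unit vectors $x$ and unit forms $h$. Note that $\|Mu\|\ge\|M\|\,|f(M)u|$. Using \eqref{e:osel}, we can therefore choose $c$, and then $\ell$, so that for all $x,y,M$
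\begin{equation}\label{e:level}
\PP\big(\text{\eqref{e:forward} fails for }B=A_\ell\big)\le\varepsilon_0,\qquad
\PP\big(\|Mu(A_\ell)\|<c\|M\|\big)\le\varepsilon_0 .
\end{equation}

Set $Y_t:=A_{(t-1)\ell,t\ell}$. Whatever the value of $\ell$, the coefficients of $(Y_t)$ and of $(Y_{-t})$ are at most $\theta$. Let $Z_k$ be the union of the events given by Proposition \ref{p:hits} for $Y_1,\dots,Y_k$ and for $Y_k,\dots,Y_1$.

Fix $x,y,M$, and put $x_t:=Y_{t-1}\cdots Y_1x$ and $y_t:=Y_{t-1}\cdots Y_1y$. Call $t$ \emph{good} if $(Y_t,x_t,y_t)$ satisfies \eqref{e:forward}. By \eqref{e:level}, the number $N^+$ of times $t\leq k$ that are not good counts the hits of a strategy of level $\varepsilon_0$.

For a subset $S$ of $\{1,\dots,k\}$ and $t\leq k$, define
$$M_t^S:=\begin{cases}Y_{s-1}\cdots Y_{t+1}&\text{if $s$ is the least element of $S$ larger than $t$},\\ MY_k\cdots Y_{t+1}&\text{if there is no such element}.\end{cases}$$
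Let $N^S$ be the number of $t$ with $\|M_t^Su(Y_t)\|<c\|M_t^S\|$. For fixed $S$, the matrix $M_t^S$ depends only on $Y_{t+1},\dots,Y_k$. So $N^S$ counts the hits of a strategy of level $\varepsilon_0$ for the sequence read backwards.

The matrix $M_t^S$ depends on $S$ only through the elements larger than $t$. We can thus define a random set $R$ by descending induction:
$$t\in R\iff t\text{ is good and }\|M_t^Ru(Y_t)\|\ge c\|M_t^R\| .$$
By Lemma \ref{l:align}, the distance between the two orbits is divided by at least $3$ between each element of $R$ and the next one. The same holds between the last element of $R$ and the final pair. Hence
$$\dist(MA_{k\ell}x,MA_{k\ell}y)\le3^{-\#R}.$$

If the left-hand side exceeds $e^{-k/2}$, then more than $k/2$ times lie outside $R$. So either $N^+\ge k/4$, or $N^S\ge k/4$ for $S=R$. Summing over the $2^k$ possible sets $S$, we see that outside $Z_k$ this has probability at most $(1+2^k)e^{-2k}\le2e^{-k}$.
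\end{proof}

\begin{proof}[Proof of Theorem \ref{t:contraction}]
Write $n=m+k\ell$ with $0\le m<\ell$. The vectors $A_mx$ and $v_m$ are $\cP_m$-measurable. Apply Proposition \ref{p:contraction}, with $M$ the identity, to the window $[m,n)$. Lemma \ref{l:density} with $t=\lfloor k/2\rfloor$ then gives
$$\PP\big(\dist(A_nx,v_n)>e^{-k/2}\big)\le\PP(Z_k)+2\delta(t)+4e^{t-k}.$$
The theorem follows with $c=1/(4\ell)$.
\end{proof}

\section{Central Limit Theorem}\label{s:CLT}

As in \cite{DKW}, and in \cite{CDJ} for independent matrices, we verify a projective criterion for a stationary sequence of increments. We use the following one.

\begin{theorem}[Dedecker--Rio, {\cite[Thm.~1]{DR}}]\label{t:DR}
Let $T$ be ergodic, and let $\xi_0$ be centred, square integrable and $\cP_1$-measurable. Put $\xi_n:=\xi_0\circ T^n$. If $\sum_n\xi_0\,\E(\xi_n|\cP_1)$ converges in $L^1$, then the partial sums of $(\xi_n)$ satisfy Donsker's invariance principle with variance $\sigma^2=\E\xi_0^2+2\sum_{n\ge1}\E(\xi_0\xi_n)$.
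\end{theorem}

Until the proof of Theorem \ref{t:CLT}, we assume that $(g_n)$ is irreducible and satisfies \eqref{e:C}. Set
$$\varphi_n:=\log\|g_nv_n\|,\qquad\xi_n:=\varphi_n-\lambda_1 .$$
Then $|\varphi_n|\le X_n$ and $\varphi_0+\dots+\varphi_{n-1}=\log\|A_nv_0\|$. In particular $\E\xi_0=0$.

Let $J(u):=\int_0^{\min(u,1)}Q^2$. This function is concave, so $J(bu)\le bJ(u)$ for $b\ge1$. By the Cauchy--Schwarz inequality, every event $E$ satisfies
\begin{equation}\label{e:CS}
\E(X_iX_j\one_E)\le J(\PP(E)).
\end{equation}
We also need Rio's covariance inequality \cite{Rio}. If $U$ is $\cP_{i+1}$-measurable, $V$ is $\cF_{i+m}$-measurable, and the quantile functions of $|U|$ and $|V|$ are at most $Q$, then
\begin{equation}\label{e:Rio}
|\Cov(U,V)|\le2J(2\alpha(m))\le4J(\theta(m)).
\end{equation}

\begin{proposition}\label{p:sum}
We have $\sum_{n\ge1}\E\big(X_0\,|\E(\xi_n|\cP_1)|\big)<\infty$.
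\end{proposition}

\begin{proof}
The $n$-th term equals $\Cov(H,\varphi_n)$, where $H$ is $X_0$ times the sign of $\E(\xi_n|\cP_1)$. Take $n$ large and put
$$m:=\lfloor n/3\rfloor,\qquad k:=\lfloor m/\ell\rfloor,\qquad m':=m+k\ell .$$
Fix a vector $x\neq 0$. Let $y$ be the unit vector in the direction of $A_{m,n}x$, and let $\varphi_n':=\log\|g_ny\|$. This variable is $\cF_m$-measurable, so $|\Cov(H,\varphi_n')|\le4J(\theta(m))$, which is summable in $n$. Since $X_0\ge1$,
$$|\Cov(H,\varphi_n-\varphi_n')|\le(1+\E X_0)\,\E\big(X_0|\varphi_n-\varphi_n'|\big).$$

The difference $|\varphi_n-\varphi_n'|$ is at most $2X_n$. It is also at most $2e^{2X_n}\dist(v_n,y)$. With $D:=\{\dist(v_n,y)>e^{-k/2}\}$ we obtain
$$|\varphi_n-\varphi_n'|\le2e^{-k/4}+2X_n\one_{\{X_n>k/8\}}+2X_n\one_D .$$
The first term contributes a convergent series. For the second, \eqref{e:Rio} gives
$$\E\big(X_0X_n\one_{\{X_n>k/8\}}\big)\le\E X_0\cdot\E\big(X_0\one_{\{X_0>k/8\}}\big)+4J(\theta(n)),$$
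which is summable because $\E X_0^2<\infty$.

For the third term, let $Z$ be the event $Z_k$ of Proposition \ref{p:contraction} with $r=2$, translated to the window $[m,m')$. This window is at distance at least $m$ from both $0$ and $n$. Two applications of \eqref{e:Rio} give
$$\E(X_0\one_ZX_n)\le(\E X_0)^2\,\PP(Z)+4(1+\E X_0)J(\theta(m)),$$
which is summable.

It remains to treat $D\setminus Z$. Split the sequence into three parts:
$$U:=(g_j)_{j<m},\qquad V:=(g_j)_{m\le j<m'},\qquad V':=(g_j)_{j\ge m'}.$$
The density of $(U,V,V')$ with respect to the product of the three marginals is $\rho_1\rho_2$. Here $\rho_1$ and $\rho_2$ are the densities of Lemma \ref{l:density} for the pairs $(U,(V,V'))$ and $(V,V')$. Let $t:=\lfloor k/4\rfloor$, and let $E$ be the event that one of them exceeds $2e^t$. Then $\PP(E)\le4\delta(t)$, and $\rho_1\rho_2\le4e^{2t}$ outside $E$.

The variables $X_0$ and $v_m$ are functions of $U$, while $X_n$ and $M:=A_{m',n}$ are functions of $V'$. Moreover,
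$$\dist(v_n,y)=\dist(MA_{m,m'}v_m,\,MA_{m,m'}x).$$
Under the product law we can therefore freeze $U$ and $V'$ and apply Proposition \ref{p:contraction} to $V$. Using \eqref{e:CS} on $E$, we get
$$\E\big(X_0X_n\one_{D\setminus Z}\big)\le4J(\theta(t))+8(\E X_0)^2e^{2t-k}.$$
This is summable by \eqref{e:C}, which completes the proof.
\end{proof}

Since $|\xi_0|\le(1+|\lambda_1|)X_0$, Theorem \ref{t:DR} applies. The covariances are absolutely summable, so $n^{-1}\E(\xi_0+\dots+\xi_{n-1})^2\to\sigma^2$. By \eqref{e:norm}, the difference $\log\|A_n\|-\log\|A_nv_0\|$ converges almost surely to a finite limit. So $\log\|A_n\|$ satisfies the invariance principle with variance $\sigma^2$.

\begin{lemma}\label{l:variance}
If $d\ge2$, then $\sigma>0$.
\end{lemma}

\begin{proof}
Suppose $\sigma=0$. By Proposition \ref{p:sum}, the series $h:=\sum_{n\ge0}\E(\xi_n|\cP_0)$ converges in $L^1$. The variables
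$$D_n:=\xi_n+h\circ T^{n+1}-h\circ T^n$$
are stationary martingale differences, and $\E|D_0+\dots+D_{n-1}|=o(\sqrt n)$. Burkholder's inequality \cite[Thm.~3.1]{Bu} states that
$$s\,\PP\big(D_0^2+\dots+D_{n-1}^2>s^2\big)\le3\,\E|D_0+\dots+D_{n-1}|\qquad\text{for }s>0.$$
Hence $n^{-1}\sum_{j<n}D_j^2\to0$ in probability, and $D_0=0$ by the ergodic theorem. Thus
$$\log\|g_0v_0\|-\lambda_1=h-h\circ T,$$
where $h$ is a function of the past.

The reversed sequence has the same variance, because the norms of its products have the same laws. So there is a function $h'$ of the future with
$$\log\|f_1g_0\|-\lambda_1=h'\circ T-h'.$$
Computing $|f_1g_0v_0|$ in two ways gives $\|g_0v_0\|\,|f_1(v_1)|=\|f_1g_0\|\,|f_0(v_0)|$. Therefore $\log|f_0(v_0)|-h-h'$ is $T$-invariant, hence constant.

So $|f_0(v_0)|$ is a function of the past times a function of the future, $\PP$-almost surely. This identity then holds on a set of positive $\PP^\otimes$-measure. Take two pasts and two futures, all independent, and let $v,v'$ and $f,f'$ be the associated vectors and forms. By two applications of the Cauchy--Schwarz inequality, all four pairs lie in that set with positive probability. On this event,
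$$|f(v)f'(v')|=|f(v')f'(v)|.$$
This contradicts Lemma \ref{l:cross} of the Appendix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:CLT}]
In the irreducible case, only the statement about vectors remains. It follows from \eqref{e:norm}, since $f_0(x)\ne0$ almost surely.

In general, the sequence $(\bar g_n)$ of Proposition \ref{p:reduction} is irreducible and satisfies \eqref{e:C}. So $\log\|\bar A_n\|$ satisfies the Central Limit Theorem. The difference $\log\|A_n\|-\log\|\bar A_n\|$ is tight, and the result follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:finite}]
By Lemma \ref{l:finite}, the sequence $\delta(n)$ is summable. So is $\alpha(n)\le\beta(n)$. As $Q$ is bounded, \eqref{e:C} holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:SL2}]
Suppose $\lambda_1=0$. By compactness of $\mathbb P^1$, there is a random probability measure $m$ on $\mathbb P^1$ with $(g_0)_*m=m\circ T$. Ledrappier's theorem \cite{Le} states that, when all exponents coincide, every such $m$ is $\cF_0$-measurable. Applied to the inverse cocycle, it shows that $m$ is also $\cP_0$-measurable.

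Since $\PP$ and $\PP^\otimes$ are equivalent, $m$ is constant. It is then invariant under the support of $g_0$, which is impossible for a non-elementary law \cite[Ch.~II]{BL}. So $\lambda_1>0>\lambda_2$. The sequence is irreducible by Remark \ref{r:equiv}, and Theorem \ref{t:CLT} applies.
\end{proof}

\section{Failure of the Central Limit Theorem under mixing alone}

We now construct the example of Theorem \ref{t:example}. We insert rare long blocks in which the second half of the product cancels the first half. The cancellation is produced by a Poisson kernel. As a result, a gap in the observations hides the block entirely from one side of the gap.

\subsection{Construction}

We take $g_n=\operatorname{diag}(2,1/2)\,k_n$ with $k_n\in\mathrm{SO}(2)$. Let $\diff k$ and $\diff x$ be the uniform probability measures on $\mathrm{SO}(2)$ and on the unit circle. For $B\in\SL_2(\R)$, the map $x\mapsto Bx/\|Bx\|$ has Jacobian $\|Bx\|^{-2}$. Hence
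\begin{equation}\label{e:poisson}
\int\|Bky\|^{-2}\,\diff k=\|y\|^{-2}\qquad\text{for }y\ne0 .
\end{equation}

Fix a large integer $L_0$, and set $L_j:=L_{j-1}^8$ and $w_j:=L_j^{-7/4}$ for $j\ge1$. Declare each $t\in\Z$ to be a \emph{$j$-mark} with probability $w_j$, independently over all pairs $(t,j)$. A $j$-mark is \emph{active} if there is no other $j$-mark within distance $10L_j$. A site is \emph{$j$-free} if, for all $i<j$, it is at distance more than $2L_i$ from every active $i$-mark.

Any interval of length $20L_i$ contains an interval of length $L_i$ at distance more than $2L_i$ from the active $i$-marks. By induction, every interval of length $20L_{j-1}$ contains a $j$-free site. Whether a site is $j$-free depends only on the marks of level less than $j$ within distance $12L_{j-1}$.

For an active $j$-mark $t$, let $p,q,r$ be the first $j$-free sites at or after $t-L_j$, $t$ and $t+L_j$ respectively. The associated \emph{block} is the interval $b=\{s:p<s<r\}$, and its \emph{weight} is
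$$F_b:=\int\frac{\|A_{p,q}x\|^2}{\|A_{p,r}x\|^2}\,\diff x .$$
The weight depends only on the $k_s$ with $s\in b$. By \eqref{e:poisson} and rotation invariance, for $s\in b$ we have
\begin{equation}\label{e:marginal}
\int F_b\,\diff k_s=
\begin{cases}
\displaystyle\int\|A_{p,q}x\|^2\|A_{p,s}x\|^{-2}\,\diff x&\text{if }s\ge q,\\[2mm]
\displaystyle\int\|A_{s,q}x\|^2\|A_{s,r}x\|^{-2}\,\diff x&\text{if }s\le q .
\end{cases}
\end{equation}
The first expression involves only sites to the left of $s$, and the second only sites to the right of $s$. For $s=q$ both are equal to $1$.

Two blocks are nested or disjoint. Since $\sum w_jL_j<\infty$, almost surely each site lies in finitely many blocks. Given the marks, we choose the rotations independently on the maximal blocks and on the remaining sites. On a remaining site, $k_s$ is uniform. On a maximal block, the density is the product of the weights of all the blocks it contains, including itself. Integrating successively over the variables $k_q$, from the highest level down, shows that this is a probability density. The resulting sequence is stationary and bounded.

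Let $\pi\le\sum5w_jL_j$ be the probability that $0$ lies in a block. At a site outside all blocks, $k_s$ is uniform and independent of the earlier rotations, given the marks. Put $\lambda_0:=\int\log\|\operatorname{diag}(2,1/2)x\|\,\diff x>0$. For a unit vector $x$ we get
$$\E\log\|A_nx\|\ge n\lambda_*,\qquad\text{where }\lambda_*:=(1-\pi)\lambda_0-\pi\log2 .$$
For $L_0$ large we have $\lambda_*>0$. Once ergodicity is known, this gives $\lambda_1\ge\lambda_*>0$.

\subsection{Mixing and fluctuations}

Theorem \ref{t:example} follows from the next two lemmas.

\begin{lemma}
We have $\beta(n)=O(n^{-3/2})$.
\end{lemma}

\begin{proof}
Let $200L_{j-1}\le n<200L_j$. Let $\Omega_0$ be the event that there is at most one $j$-mark in $[-300L_j,300L_j]$ and, for every $i>j$, no $i$-mark in $[-300L_i,300L_i]$. Then
$$\PP(\Omega_0^c)\le C(w_jL_j)^2+C\sum_{i>j}w_iL_i=O(L_j^{-3/2})=O(n^{-3/2}).$$
Let $\Pi^-$ be the configuration of marks at positions at most $n/2$, and $\Pi^+$ that of the other marks. They are independent. Let $s^-$ and $s^+$ be the first $j$-free sites at or after $1$ and $3n/4$ respectively. Both lie strictly between $0$ and $n$.

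Fix marks in $\Omega_0$. A block containing $s^-$ or $s^+$ must have level $j$, and there is at most one. Integrate over $k_{s^-}$. By \eqref{e:marginal}, the rotations on the two sides of $s^-$ become independent.

The law of the left side involves only blocks whose marks are at most $s^-$. Indeed, a block containing $s^-$ contributes to it only if $q\le s^-$, and then only through its part to the left of $s^-$. These data are unchanged when $\Pi^+$ is deleted. For levels below $j$, this holds because $s^-+12L_{j-1}\le n/2$. For the other levels, it holds because on $\Omega_0$ the deletion does not affect which marks to the left of $s^-$ are active.

So the conditional law of $(k_s)_{s\le0}$ is a function $\mu^-(\Pi^-)$, namely its law when $\Pi^+$ is deleted. In the same way, integrating over $k_{s^+}$ shows that the conditional law of $(k_s)_{s\ge n}$ is a function $\mu^+(\Pi^+)$.

On $\Omega_0$, the conditional joint law is therefore $\mu^-(\Pi^-)\otimes\mu^+(\Pi^+)$. The average of this measure over all marks is a product measure. The true joint law is within $\PP(\Omega_0^c)$ of it in total variation. Hence $\beta(n)\le3\PP(\Omega_0^c)$.
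\end{proof}

\begin{lemma}
Let $n=n_j:=\lfloor1/w_j\rfloor$. For no constants $c_n$ is $(\log\|A_n\|-c_n)/\sqrt n$ tight as $j\to\infty$.
\end{lemma}

\begin{proof}
Let $\PP_j$ be the law obtained by using only the levels below $j$. Given the marks, the $j$-free sites cut $\Z$ into independent pieces of length $O(L_{j-1})$. Each piece starts with an independent uniform rotation. So the increments of $\log\|A_{s,s'}x\|$, starting from a free site, keep the same law if we restart from a fixed vector at every free site.

After this restart, the increments form a bounded stationary sequence with range of dependence $O(L_{j-1})$ and mean $\lambda^{(j)}\ge\lambda_*$. Their sums over at most $n$ sites have variance $O(nL_{j-1})=o(L_j^2)$. Taking for $x$ the two basis vectors, we conclude that under $\PP_j$
\begin{equation}\label{e:LLN}
\log\|A_{s,s'}\|=\lambda^{(j)}(s'-s)+o(L_j)\quad\text{in probability},
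\end{equation}
uniformly for $0\le s'-s\le n$. Moving $s$ or $s'$ by $O(L_{j-1})$ does not affect this estimate.

With probability tending to one, no block of level above $j$ meets $[0,n]$, and we restrict to this event. With probability tending to $1/e$, there is no $j$-mark in $[-20L_j,n+20L_j]$. Then \eqref{e:LLN} gives
\begin{equation}\label{e:none}
\log\|A_n\|=\lambda^{(j)}n+o(L_j).
\end{equation}

With probability tending to $1/e$, that interval contains exactly one $j$-mark, and it lies in $[2L_j,n-2L_j]$. Fix its position, and let $p,q,r$ be as above. By \eqref{e:marginal}, the rotations in $[0,n)$ other than $k_q$ have the same law as under $\PP_j$. So \eqref{e:LLN} applies to the norms of $A_{0,p}$, $B_1:=A_{p,q}$, $B_2:=A_{q,r}$ and $A_{r,n}$.

Write $B_2=B_2'k_q$ and $\hat x:=B_1x/\|B_1x\|$. Given everything else, the law of $k_q$ is a marginal of the probability measure $\|B_2'k\hat x\|^{-2}\,\diff x\,\diff k$. Under this measure, $x$ and $y:=B_2\hat x/\|B_2\hat x\|$ are both uniform, by the Jacobian formula. Put
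$$l_1:=\|B_1x\|,\qquad l_2:=\|(B_2')^{-1}y\|=\|B_2\hat x\|^{-1}.$$
Then $l_1/\|B_1\|$ and $l_2/\|B_2\|$ are bounded below in probability. In the positive orthonormal bases starting with $x$, $\hat x$ and $y$, we have
$$B_1=\begin{pmatrix}l_1&*\\0&1/l_1\end{pmatrix},\qquad B_2=\begin{pmatrix}1/l_2&*\\0&l_2\end{pmatrix}.$$
Hence $\|B_2B_1\|\le2\big(\|B_1\|/l_2+\|B_2\|/l_1\big)=e^{o(L_j)}$. In this case
\begin{equation}\label{e:one}
\log\|A_n\|\le\lambda^{(j)}(n-2L_j)+o(L_j).
\end{equation}

Each of \eqref{e:none} and \eqref{e:one} holds with probability bounded below. The two values differ by at least $\lambda_*L_j$ for large $j$, and $L_j\sim n^{4/7}$ is much larger than $\sqrt n$. The lemma follows.
\end{proof}

\appendix
\section{Auxiliary lemmas}

We collect here three elementary facts used above. The first is a standard decomposition.

\begin{lemma}\label{l:hull}
Let $\nu$ be a probability measure on $\C^d\setminus\{0\}$. There is a measurable map $x\mapsto W(x)$, with countably many values, which assigns to $\nu$-almost every $x$ a subspace containing $x$ and has the following property. For each subspace $U$, we have $W(x)\subset U$ for $\nu$-almost every $x\in U$.

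The same holds with irreducible real algebraic sets $W(x)$ and arbitrary real algebraic sets $U$.
\end{lemma}

\begin{proof}
Start from $\Sigma_{-1}=\varnothing$. Let $\mathcal W_k$ be the family of subspaces $W$ of dimension $k$ with $\nu(W\setminus\Sigma_{k-1})>0$. Let $\Sigma_k$ be the union of $\Sigma_{k-1}$ and the members of $\mathcal W_k$.

Every subspace of dimension less than $k$ is $\nu$-negligible outside $\Sigma_{k-1}$. So the members of $\mathcal W_k$ are almost disjoint outside $\Sigma_{k-1}$, and $\mathcal W_k$ is countable. For $x\in\Sigma_k\setminus\Sigma_{k-1}$, let $W(x)$ be the first member of $\mathcal W_k$ containing $x$. If $W\in\mathcal W_k$ is not contained in $U$, then $W\cap U$ has dimension less than $k$. This gives the stated property.

The algebraic case is identical, because a proper algebraic subset of an irreducible set is a finite union of irreducible sets of smaller dimension.
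\end{proof}

\begin{lemma}\label{l:cross}
Let $d\ge2$. Let $v,v'$ be random vectors and $f,f'$ random linear forms on $\C^d$, all independent, whose laws give no mass to complex hyperplanes. Then almost surely $|f(v)f'(v')|\ne|f(v')f'(v)|$.
\end{lemma}

\begin{proof}
Suppose not, and apply the algebraic version of Lemma \ref{l:hull} to the four laws. We find irreducible real algebraic sets $V,V',F,F'$ such that equality has positive probability conditionally on these four values. The conditional laws give no mass to proper algebraic subsets. By Fubini's theorem,
$$|f(v)|^2|f'(v')|^2=|f(v')|^2|f'(v)|^2\quad\text{on all of }V\times V'\times F\times F'.$$
None of the four sets lies in a complex hyperplane. Fix $v'\in V'$ and $f'\in F'$ with $f'(v')\ne0$. Then $|f(v)|^2=p(v)q(f)$ on $V\times F$, where the real polynomials $p$ and $q$ do not vanish identically on $V$ and $F$.

Pass to the complexifications of $V$ and $F$, which are irreducible. There the polynomial $f(v)$ has no zero on $\{p\ne0\}\times\{q\ne0\}$. By Rosenlicht's theorem \cite{Ro}, a nowhere vanishing regular function on a product of two irreducible complex varieties is a product of regular functions on the factors. Therefore
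$$f_1(v_1)f_2(v_2)=f_1(v_2)f_2(v_1)\qquad\text{for all }v_1,v_2\in V\text{ and }f_1,f_2\in F.$$
Since $V$ spans $\C^d$ and $F$ spans its dual, this forces $d=1$, a contradiction.
\end{proof}

\begin{lemma}\label{l:finite}
If $g_0$ takes at most $N$ values, then $\delta\big(m(1+\log N)\big)\le\beta(m)+e^{-m}$ for every $m\ge1$.
\end{lemma}

\begin{proof}
Write the sequence as $(x,w,y)$, where $x=(g_j)_{j<-m}$, $w=(g_{-m},\dots,g_{-1})$ and $y=(g_j)_{j\ge0}$. Let $\Gamma$ be the set of pairs $(x,w)$ for which the conditional probability of $w$ given $x$ is at least $(eN)^{-m}$. Then $\PP(\Gamma^c)\le e^{-m}$.

Given an event $E$, let $E'$ be the set of $(x,y)$ such that $(x,w)\in\Gamma$ and $(x,w,y)\in E$ for some $w$. Then
$$\PP(E)\le e^{-m}+\PP(E')\le e^{-m}+\beta(m)+\PP^\otimes(E')\le e^{-m}+\beta(m)+(eN)^m\,\PP^\otimes(E),$$
which is the desired inequality.
\end{proof}

\end{document}
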